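# Test of Information Theory with Arbitrary Constraints on the Boltzmann Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many constraints information theory needs to describe a dilute gas under steady heat conduction. The constraints may be averages of any functions of velocity. For hard spheres, $N$ constraints beyond the conserved quantities can reproduce the Chapman–Enskog solution to order $N$ in the heat flux, but never to order $N+1$. The same holds for cutoff power-law kernels, apart from countably many exponents. For every such kernel, and for Maxwell molecules without cutoff, no finite set of constraints reproduces all orders. For hard spheres we also prove the corresponding error bounds for actual near-Maxwellian solutions, whatever the boundary condition.

## 1. Introduction

A heat-conducting dilute gas is one of the simplest systems on which a proposed nonequilibrium statistical mechanics can be checked. Away from the walls it is described by the normal solution of the Boltzmann equation, obtained by the method of Chapman and Enskog [1]. Kim and Hayakawa [2] computed this solution to second order for hard spheres. For Maxwell molecules its moments can be found to all orders [3].

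Another approach, associated with Zubarev and Kogan [4], maximizes the entropy under macroscopic constraints. Jou and coworkers [5] constrained the heat flux and expanded the result to second order, in what is called information theory. The same principle underlies the moment closures of Dreyer and Levermore [6]. Gorban and Karlin [7] extended it to nonpolynomial constraints built from the collision operator.

Kim and Hayakawa [8] compared the two approaches. The second-order stress difference $P_{xx}-P_{yy}$ is positive in information theory. They found it negative for hard spheres, in the seventh Sonine approximation, and zero for Maxwell molecules. They suggested that the Shannon entropy is inadequate at this order. Kim [9] found the same discrepancy for hard disks.

These tests concern one constraint, one order and particular molecules. They leave a natural repair open. The stress can be corrected by adding it as a constraint, and a better finite list, adapted to the molecules, might give the whole distribution. We know of no earlier result that excludes this or bounds the number of arbitrary constraints from below. The present paper excludes it and finds the exact number for hard spheres, without a Sonine approximation.

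We set the molecular mass and the Boltzmann constant to one. The gas varies along the $x$-axis and has distribution $f(x,v)$. Its density, temperature and uniform heat flux are defined, in the absence of mean flow, by

$$
n=\int f\,dv,\quad 3nT=\int |v|^2f\,dv,\quad J=\frac12\int |v|^2v_xf\,dv,\quad \int vf\,dv=0. \tag{1}
$$

We write $M=M_{n,T}$ for the Maxwellian at rest and $\langle\phi\rangle=\int\phi M\,dv$.

In §2 we reduce the count of constraints to a question of linear independence. In §3 we find the large-velocity form of the normal solution at every order and relate that solution to actual ones. The three theorems are proved in §4 and discussed in §5.

## 2. Information Theory

Let $\mathcal I$ be the five-dimensional space spanned by $1$, $v$ and $|v|^2$. Prescribe the averages of these functions and of $N$ further measurable functions $\psi_1,\dots,\psi_N$. Applying Lagrange multipliers to the entropy $-\int f\log f\,dv$ gives

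$$
f_{\rm IT}=e^{\psi},\qquad \psi\in V=\mathcal I+\operatorname{span}\{\psi_1,\dots,\psi_N\}. \tag{2}
$$

We call $V$ a *theory with $N$ constraints*. Reference [5] uses $N=1$ and $\psi_1=|v|^2v_x/2$. Our $\psi_i$ may depend on the interaction and on $n$ and $T$. They may not depend on the value of $J$, since the choice $\psi_1=\log f$ would make the theory empty.

Other entropies of the form $\int\mathsf s(f)\,dv$ offer nothing new. If the Maxwellians are stationary under the five conserved constraints, then $\mathsf s'(M)$ is affine in $|v|^2$, hence in $\log M$. Thus $\mathsf s$ is equivalent to the Shannon form.

The function (2) need not be integrable [10], as the example of Ref. [5] shows. We therefore measure the error on a ball:

$$
\Delta(f,V)=\inf_{\psi\in V}\int_{|v|<R}|f-e^\psi|\,dv. \tag{3}
$$

A lower bound on $\Delta$ applies however the multipliers are chosen. The radius $R$ is fixed, and is large enough that the finitely many continuous functions in each statement have the same linear relations on the ball as on $\mathbb R^3$.

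**Lemma 1.** *Suppose that $h_1,\dots,h_k$ are continuous and that, in $L^1$ on the ball,*

$$
f_J=M\exp\Big(\sum_{j=1}^kJ^jh_j\Big)+O(J^{k+1}). \tag{4}
$$

*Let $d(k)$ be the dimension of the span of $h_1,\dots,h_k$ modulo $\mathcal I$. If $N\ge d(k)$, some theory with $N$ constraints has $\Delta(f_J,V)=O(J^{k+1})$. If $N<d(k)$, there is $c_0>0$ such that, for all small $\epsilon$ and every theory with $N$ constraints,*

$$
\sup_{0<J\le\epsilon}\Delta(f_J,V)\ge c_0\epsilon^k .
$$

*Proof.* For the first claim, choose $V$ to contain the $h_j$.

If the second claim fails, there are $\epsilon\to0$ and spaces $V_\epsilon$ with $\Delta(f_{\epsilon t_i},V_\epsilon)=o(\epsilon^k)$ for $t_i=i/k$, $1\le i\le k$. We use only that the $t_i$ tend to distinct nonzero limits. Along a subsequence the $L^1$ estimates hold almost everywhere. So there are $\psi_{\epsilon,i}\in V_\epsilon$ with

$$
\psi_{\epsilon,i}=\log M+\sum_{j=1}^k(\epsilon t_i)^jh_j+o(\epsilon^k)\quad\text{a.e.}
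$$

Since $\log M\in\mathcal I$ and the matrix $(t_i^j)$ has a bounded inverse, each $h_j$ is an almost-everywhere limit of elements of $V_\epsilon$.

Take $d(k)+5$ independent functions from $\mathcal I$ and the $h_j$. Choose as many points of convergence at which their matrix of values is invertible. The approximating matrices are eventually invertible, so $N+5\ge d(k)+5$, a contradiction. ∎

Thus $d(k)$ is the least number of constraints that reproduces order $k$.

## 3. Kinetic Theory: the Steady-State Boltzmann Equation

### 3.1 The collision operator

We consider

$$
v_x\partial_xf=\iint B\,(f'f'_*-ff_*)\,d\sigma\,dv_*,\qquad B=|v-v_*|^\gamma b(\chi). \tag{5}
$$

Here $v',v'_*=\tfrac12(v+v_*\pm|v-v_*|\sigma)$, and $\chi$ is the angle between $\sigma\in S^2$ and $v-v_*$. We treat two classes of kernels.

- **(C) Cutoff kernels:** $-3<\gamma\le1$, and $b$ is positive and bounded, with $\int b\,d\sigma=1$. Hard spheres have $\gamma=1$ and $b=1/4\pi$.
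- **(M) Maxwell molecules without cutoff:** $\gamma=0$ and $0<b\le C\chi^{-5/2}$.

Define

$$
\Gamma(\phi,\psi)=\iint BM_*(\phi'\psi'_*-\phi\psi_*)\,d\sigma\,dv_*,\qquad L\phi=-\Gamma(\phi,1)-\Gamma(1,\phi). \tag{6}
$$

Put $c=\cos(\chi/2)$ and $s=\sin(\chi/2)$. A collision with $v_*=0$ has $|v'|=c|v|$ and $|v'_*|=s|v|$. In class (C), let $E$ denote the average $\int b\,d\sigma$ over such collisions. Then $\kappa_m=E(c^m+s^m)<1$ for $m>2$.

Let $X_m$ be the Banach space of continuous functions whose *leading part* $[\phi](v)=\lim_{r\to\infty}r^{-m}\phi(rv)$ exists uniformly on $|v|=1$. Its norm is $\sup|\phi|/(1+|v|)^m$.

Take $\phi\in X_m$ and $\psi\in X_l$ with $m,l\ge0$, in class (C). Both $1+|v'|$ and $1+|v'_*|$ are at most $(1+|v|)(1+|v_*|)$. By dominated convergence, the gain term of $\Gamma(\phi,\psi)$ lies in $X_{m+l+\gamma}$ and has leading part $n|v|^\gamma E([\phi]'[\psi]'_*)$. The loss term lies in $X_{m+\gamma}$. Both bilinear maps are bounded. They depend smoothly on the parameters of $M$, because differentiation multiplies $M_*$ by a polynomial.

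**Lemma 2.** *In class (C), for $m>2$, the map $L:X_m\to X_{m+\gamma}$ has null space $\mathcal I$, and its range consists of the functions orthogonal to $\mathcal I$. On functions of the form $a(|v|)v_x/|v|$ the same holds for $m>1$, with $\mathcal I$ replaced by the multiples of $v_x$.*

*Proof.* Write $L=\nu-\mathcal K$, where the collision frequency satisfies $\nu\asymp(1+|v|)^\gamma$. We use a splitting familiar from the theory with polynomial weights [11].

The part of $\nu^{-1}\mathcal K$ with $v$ outside a large ball has norm at most $\kappa_m+o(1)<1$. The part with $v$ inside is compact. Indeed, it is the norm limit of operators whose $B$ is continuous and compactly supported away from $v=v_*$ and $\chi=0,\pi$. These have continuous integral kernels in Carleman's representation [12].

Hence $L$ is Fredholm of index zero. The $H$-theorem identifies its null space, and symmetry then identifies its range.

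For the special functions, the supremum defining the norm can be taken on the $x$-axis. There $|v'_x|/|v'|\to c$ and $|v'_{*x}|/|v'_*|\to s$ as $|v|\to\infty$. So $\kappa_{m+1}$ replaces $\kappa_m$. ∎

In class (M) we use classical facts instead [3]. The operator $L$ is invertible on polynomials orthogonal to $\mathcal I$ and preserves their degree. The operator $\Gamma$ maps polynomials of degrees $m,l$ to one of degree at most $m+l$, whose top part is obtained by setting $v_*=0$.

### 3.2 The normal solution at large velocity

The normal solution is the formal series

$$
f=M\Big(1+\sum_{k\ge1}J^k\phi_k\Big)=M\exp\Big(\sum_{k\ge1}J^kh_k\Big),\qquad \partial_x=\sum_{k\ge1}J^kD_k. \tag{7}
$$

Here $\phi_k=\phi_k(v;n,T)$ is axisymmetric, and $D_k=n_k\partial_n+T_k\partial_T$ with coefficients depending on $(n,T)$. Equation (1) requires $\phi_k\perp\mathcal I$ and $\langle\frac12|v|^2v_x\phi_k\rangle=\delta_{k1}$. With $\phi_0=1$, Eq. (5) becomes

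$$
L\phi_k=-\frac{v_x}{M}\sum_{j=1}^kD_j(M\phi_{k-j})+\sum_{j=1}^{k-1}\Gamma(\phi_j,\phi_{k-j}). \tag{8}
$$

The solubility conditions for mass and energy follow from the conditions on the lower $\phi_j$. Those for transverse momentum follow from symmetry. The remaining one fixes $D_k(nT)$.

The unknown $T_k$ then enters $\phi_k$ through $-(T_k/T)\hat A$, where

$$
A=v_x\Big(\frac{|v|^2}{2T}-\frac52\Big),\qquad \hat A=L^{-1}A,\qquad \lambda=\langle A\hat A\rangle>0.
$$

The heat-flux condition therefore fixes $T_k$. In particular $T_1=-1/\lambda$. Uniqueness and scaling give

$$
h_k(v;n,T)=(nT^{3/2})^{-k}h_k(v/\sqrt T;1,1), \tag{9}
$$

so $d(k)$ does not depend on $n$ or $T$. Put

$$
p=3-\gamma,\qquad w(v)=v_x|v|^{p-1},\qquad \mu=v_x/|v|.
$$

**Proposition 3.** *In both classes, $\phi_k$ and $h_k$ exist and belong to $X_{kp}$. At $n=T=1$, write their leading parts as $(2\lambda)^{-k}\Phi_k$ and $(2\lambda)^{-k}H_k$. The formal series $\Phi=1+\sum z^k\Phi_k$ and $H=\sum z^kH_k$ satisfy $\Phi=e^H$ and*

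$$
zw\,\Phi=\int b\,(\Phi-\Phi'\Phi'_*)\,d\sigma\qquad(v_*=0). \tag{10}
$$

*Moreover, $\Phi_k$ is $|v|^{kp}$ times a polynomial in $\mu$ of degree at most $k$.*

*Proof.* Consider class (C). The second part of Lemma 2 gives $\phi_1\in X_p$. Suppose that $\phi_j\in X_{jp}$ for $j<k$, with smooth dependence on $(n,T)$.

The $j$th transport term in (8) lies in $X_{(k-j)p+3}=X_{(k-j+1)p+\gamma}$. The collision terms lie in $X_{kp+\gamma}$. Lemma 2 therefore gives $\phi_k\in X_{kp}$, again smoothly in $(n,T)$.

Among the transport terms, only $j=1$ contributes to the leading part, and only through $T_1\partial_T\log M\sim-|v|^2/(2\lambda)$. The loss terms of $\Gamma(\phi_j,\phi_{k-j})$ are of lower order. Equating leading parts and dividing by $|v|^\gamma$ gives (10). In class (M), the same induction applies to polynomial degrees. Since $h_k$ is a polynomial in the $\phi_j$ of total weight $k$, we also get $\Phi=e^H$.

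For the last claim, let $\xi$ be the cosine of the azimuth of the collision. Then

$$
\mu'=c\mu+s\xi\sqrt{1-\mu^2},\qquad \mu'_*=s\mu-c\xi\sqrt{1-\mu^2}. \tag{11}
$$

The azimuthal mean of $(\mu')^j(\mu'_*)^l$ is thus a polynomial in $\mu$ of degree at most $j+l$.

At order $k$, the unknown in (10) appears as $\int b(\Phi_k-\Phi_k'-\Phi'_{k*})\,d\sigma$. This operator multiplies $|v|^{kp}P_l(\mu)$, where $P_l$ is the Legendre polynomial, by

$$
\int b\,[1-c^{kp}P_l(c)-s^{kp}P_l(s)]\,d\sigma.
$$

This number is positive if $kp>2$, and also if $k=l=1$, which is the only harmonic present in $\Phi_1$. Induction on $k$ proves the claim. ∎

### 3.3 Actual solutions for hard spheres

In this subsection, $\langle\cdot\rangle$, $L$, $\Gamma$ and $\nu$ refer to $M_{1,1}$, and $\|g\|^2=\langle\nu g^2\rangle$. Let $g^\perp$ be the part of $g$ orthogonal to $\mathcal I$. We use the standard hard-sphere inequalities [13]

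$$
\|g^\perp\|^2\le C\langle gLg\rangle,\qquad \|\nu^{-1}\Gamma(g,h)\|\le C\|g\|\,\|h\|. \tag{12}
$$

A *$\delta$-state* is an axisymmetric solution $f=M_{1,1}(1+g)$ of (5) in a slab, with no mean flow and $\|g(x)\|\le\delta$ throughout. No boundary condition is specified.

Pogan and Zumbrun [14] constructed, in this norm, a center manifold containing heat-conducting solutions. Steady states between two walls were constructed in Ref. [15]. We need only the following interior estimate, which we prove by the weighted energy method of Ref. [13].

**Proposition 4.** *For each $k\ge1$ there are $\delta,C>0$ with the following property. Take a $\delta$-state with $J\ne0$ and a point $x_0$ at distance at least $|J|^{-1/2}$ from the walls. There is a solution $(\tilde n,\tilde T)$ of the equations for $(n,T)$ in (7), truncated at order $k$, such that*

$$
\int_{|x-x_0|<2}\|g-\tilde g\|^2dx\le CJ^{2k+2},\qquad M_{1,1}(1+\tilde g)=M_{\tilde n,\tilde T}\Big(1+\sum_{j=1}^kJ^j\phi_j\Big).
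$$

*Proof.* Put $x_0=0$, $\ell=|J|^{-1/2}$ and $u=g-\tilde g$. Choose $(\tilde n,\tilde T)(0)$ so that

$$
\Pi=\langle v_x^2u\rangle,\qquad\Theta=\langle v_x\hat Au\rangle
$$

vanish at $x=0$. This is possible because the Jacobian of these two moments of $\tilde g$ with respect to $(\tilde n,\tilde T)$ has rows $(1,1)$ and $(0,\lambda)$ at equilibrium.

Since $|J|\le C\delta$, we have $\|\tilde g\|\le C\delta^{1/2}$ for $|x|\le\ell$. Equations (8) and (12) give

$$
v_x\partial_xu+Lu=G,\qquad \|G/\nu\|\le C\delta^{1/2}\|u\|+C|J|^{k+1}.
$$

Both states have heat flux $J$ and no mean flow, so $\langle Au\rangle=0$. Hence $\partial_x\Pi=\langle v_xG\rangle$ and $\partial_x\Theta=\langle\hat AG\rangle$. The component of $u$ in $\mathcal I$ is a combination of $1$ and $|v|^2$, so the same Jacobian gives

$$
\|u\|\le C(|\Pi|+|\Theta|+\|u^\perp\|).
$$

For $0<\zeta<1$, let $\|u\|_\zeta^2=\int_{-\ell}^{\ell}e^{-\zeta|x|}\|u\|^2dx$, and similarly for scalars. Integration by parts with $\Theta(0)=0$ yields $\|\Theta\|_\zeta\le2\zeta^{-1}\|\partial_x\Theta\|_\zeta$. The same holds for $\Pi$.

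Testing the equation with $e^{-\zeta|x|}u$ and using $|v_x|\le C\nu$ yields

$$
\|u^\perp\|_\zeta^2\le C\zeta\|u\|_\zeta^2+C\|u\|_\zeta\|G/\nu\|_\zeta+Ce^{-\zeta\ell}.
$$

Together these estimates give

$$
\|u\|_\zeta^2\le C\zeta\|u\|_\zeta^2+C\zeta^{-2}\|G/\nu\|_\zeta^2+Ce^{-\zeta\ell}.
$$

Fix $\zeta$ small, and then $\delta$ small, to absorb the terms in $u$. The exponential is $O(J^{2k+2})$, and the claim follows. ∎

## 4. Test of Information Theory

We now apply Lemma 1 to the normal solution (7). The results are collected in Table I.

**Theorem 1.** *Let $d(k)$ be the least number of constraints that reproduces the normal solution to order $k$.*

1. *For every kernel in (C) or (M), $d(2)=2$ and $d(k)\to\infty$.*
2. *For each $b$ in (C) and each $k$, $d(k)=k$ for all but finitely many $\gamma$.*
3. *For hard spheres, $d(k)=k$ for every $k$.*

Clearly $d(k)\le k$. The nonzero $H_j$ have distinct degrees $jp$. These exceed two, except that $H_1\propto v_x|v|$ when $\gamma=1$. None is therefore the leading part of an element of $\mathcal I$, and

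$$
d(k)\ge\#\{j\le k:H_j\not\equiv0\}. \tag{13}
$$

It remains to show that the $H_j$ do not vanish.

### 4.1 All kernels

Write $\{H\}=H'+H'_*-H$. Dividing (10) by $\Phi$ gives

$$
zw=\int b\,(1-e^{\{H\}})\,d\sigma. \tag{14}
$$

The first two orders read

$$
\int b\{H_1\}\,d\sigma=-w,\qquad \int b\{H_2\}\,d\sigma=-\frac12\int b\{H_1\}^2d\sigma.
$$

Hence $H_1$ and $H_2$ are nonzero, and $d(2)=2$.

Suppose that only finitely many $H_k$ are nonzero. Both sides of (14) are then entire in $z$, so the identity holds for all real $z$. In class (C), the right side is less than one while the left side is unbounded above. This is a contradiction.

For class (M), first replace $b$ by a bounded truncation with integral $b_0$. Equation (10) becomes

$$
\Phi=(1-zw/b_0)^{-1}E(\Phi'\Phi'_*), \tag{15}
$$

where $E$ uses the normalized kernel. Iterate this equation starting from $\Phi=1$.

Every iterate is the moment generating series of a real random variable. Indeed, the prefactor corresponds to an exponential variable, products to independent sums, and $E$ to a mixture. Each coefficient of the iterates converges, by induction and $\kappa_{3k}<1$. The coefficients also converge when the truncation is removed, because the integrals in their finite recursions converge.

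The Hankel matrices of the sequence $k!\Phi_k(v)$ are therefore nonnegative. By Hamburger's theorem it is the moment sequence of a probability measure. If $H$ is a polynomial in $z$, then $e^H$ is the generating function of this measure. Marcinkiewicz's theorem [16] says that such a polynomial has degree at most two. Thus $H=zH_1+z^2H_2$.

Take $v=(1,0,0)$ and $z\ge1$. Since $H$ is a polynomial in $v$ that vanishes at the origin, the azimuthal mean of $\{H\}$ is $O(z^2\chi^2)$. Using $1-e^y\le\min(1,-y)$ in (14), we obtain

$$
z\le C\int_0^\pi\chi^{-3/2}\min(1,z^2\chi^2)\,d\chi=O(z^{1/2}).
$$

This is false for large $z$, which proves part 1.

### 4.2 Generic exponents

Let $a_k$ and $\eta_k$ be the coefficients of $\mu^k$ in $\Phi_k$ and $H_k$ on $|v|=1$. Then $\sum\eta_kz^k=\log\sum a_kz^k$, with $a_0=1$. Taking the highest power of $\mu$ in (10) and (11) gives

$$
a_k=a_{k-1}+\sum_{\substack{j+l=k\\ j,l\ge0}}m_{jl}a_ja_l,\qquad
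m_{jl}=E\big[c^{pj}s^{pl}(c+is\xi)^j(s-ic\xi)^l\big]. \tag{16}
$$

The $m_{jl}$ are holomorphic for $\operatorname{Re}p>1$. In that half-plane $|m_{k0}+m_{0k}|<1$: it is bounded by $\kappa_{k\operatorname{Re}p}$ for $k\ge2$, and by $\kappa_{\operatorname{Re}p+1}$ for $k=1$. Hence $\eta_k$ is holomorphic there.

As $p\to+\infty$, every $m_{jl}$ with $j+l\ge1$ tends to zero. So $a_k\to1$ and $\eta_k\to1/k$. Each $\eta_k$ therefore has finitely many zeros in $2\le p\le6$, and (13) proves part 2.

### 4.3 Hard spheres

We must show that $p=2$ is not one of these zeros when $b$ is constant. The $\eta_k$ will be polynomials in $\pi$ with rational coefficients, and we count the powers of two in their denominators.

For a rational number, let $\operatorname{ord}$ be the exponent of $2$ in it, with $\operatorname{ord}0=\infty$. For an element of $\mathbb Q[\pi]$, let it be the least such exponent among the coefficients. This is well defined because $\pi$ is transcendental. By Gauss's lemma it is additive on products. The order of a sum is at least the least order of its terms, with equality if that least order occurs only once.

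Put $e(q)=\operatorname{ord}q!$, which equals $\operatorname{ord}q!!$ for even $q$.

*The coefficients.* For hard spheres,

$$
E(c^\alpha s^\beta)=\omega\,\frac{\alpha!!\,\beta!!}{(\alpha+\beta+2)!!},
$$

where $\omega=\pi$ if $\alpha,\beta$ are both odd, and $\omega=2$ otherwise. The mean of $\xi^q$ is $(q-1)!!/q!!$ for even $q$ and zero for odd $q$. Expanding (16), with $k=j+l$, gives

$$
m_{jl}=m_{lj}=\frac{\omega}{(3k+2)!!}\sum_{q=q_1+q_2\ \rm even}\pm\binom j{q_1}\binom l{q_2}\frac{(q-1)!!}{q!!}\,\alpha!!\,\beta!!. \tag{17}
$$

Here $\alpha=3j-q_1+q_2\ge q+j$ and $\beta=3l+q_1-q_2\ge q+l$. They have the parities of $j$ and $l$ respectively. For $j,l\ge1$ there are three cases.

- If $j,l$ are odd, the term $q=k$ is the unique term of least order. So $\operatorname{ord}m_{jl}=-e(k)-e(3k+2)$.
- If $j$ is odd and $l$ is even, then $\beta\ge q+2$. So $\operatorname{ord}m_{jl}\ge2$.
- If $j,l$ are even, one of $\alpha,\beta$ is at least $6$ and the other is at least $q+2$. So $\operatorname{ord}m_{jl}\ge6-e(3k+2)$.

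Laplace's and Rodrigues' formulas for $P_k$ give

$$
m_{k0}=2\int_0^1c^{2k+1}P_k(c)\,dc=\frac{2\,(2k+1)!}{(k+1)!!\,(3k+2)!!}.
$$

Consequently $\operatorname{ord}m_{k0}\ge2$ for odd $k\ge3$. For even $k$,

$$
\operatorname{ord}(1-2m_{k0})=2+e(2k)-e(3k+2)<0.
$$

The recursion reads

$$
(1-2m_{k0})a_k=a_{k-1}+\sum_{\substack{j+l=k\\ j,l\ge1}}m_{jl}a_ja_l, \tag{18}
$$

and it begins with

$$
a_1=5,\qquad a_2=\frac{60}{7}+\frac{675\pi}{448},\qquad a_3=\frac{997}{525}a_2.
$$

*The order of $a_k$.* Define $W_2=6$ and $W_k=1+e(k)+e(2k)$ for even $k\ge4$. This sequence increases, and $W_4=11$. Let $S_k$ be the sum of $W_i$ over even $i\le k$, with $S_0=S_1=0$.

Monotonicity of $W$ gives $S_j+S_l\le S_{j+l}$. For even $k\ge4$ it also gives

$$
\sum_iS_{j_i}\le S_{k-2}+6\quad\text{if }\sum_i2\lfloor j_i/2\rfloor\le k\text{ and all }j_i<k. \tag{19}
$$

To see this, note that it is immediate if at most one $S_{j_i}$ is nonzero. Otherwise remove one copy of $W_2$. The remaining summands, in increasing order, are bounded by $W_2,\dots,W_{k-2}$.

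We claim that

$$
\operatorname{ord}a_k=-S_k. \tag{20}
$$

This holds for $k=1,2$. For even $k\ge4$, divide (18) by $1-2m_{k0}$. The coefficients of odd pairs $(j,l)$ then have order $-W_k-1$. Those of even pairs have order at least $4-e(2k)\ge8-W_k$. The induction hypothesis and (19) give the following orders.

- The two equal terms $(1,k-1)$ and $(k-1,1)$ together have order exactly $-S_k$.
- Any other odd pair has $S_j+S_l\le S_{k-4}+6\le S_{k-2}-5$, so its term has order at least $4-S_k$.
- Any even pair gives order at least $2-S_k$.
- The term from $a_{k-1}$ has order greater than $-S_{k-2}$.

This proves (20) for even $k$.

For odd $k\ge3$ we have $S_k=S_{k-1}$. The terms of the sum in (18) occur in equal pairs, and $\operatorname{ord}(2m_{jl})\ge3$, including the case $l=0$. This proves (20) and also

$$
\operatorname{ord}(a_k-a_{k-1})\ge3-S_k\qquad(k\ge3\text{ odd}). \tag{21}
$$

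*The order of $\eta_k$.* By Newton's identities, $k\eta_k$ is a polynomial in the $a_j$ of weight $k$ with integer coefficients. Directly, $\eta_1=5$, and $\eta_2=a_2-25/2$ has order $-6$.

For even $k\ge4$, every term of $\eta_k$ other than $a_k$ has order at least $-\operatorname{ord}k-S_{k-2}-6$, by (19). This exceeds $-S_k$ because $W_k\ge8+\operatorname{ord}k$. Hence $\operatorname{ord}\eta_k=-S_k$.

For odd $k\ge3$,

$$
\eta_k=(a_k-a_{k-1})-4a_{k-1}+(\text{products with all indices}\le k-2).
$$

The term $4a_{k-1}$ has order $2-S_k$, and the first term has larger order by (21). For $k\ge5$, the products have order at least $-S_{k-3}-6\ge5-S_k$, by (19). For $k=3$, the only product is $125/3$, which has order zero. Hence $\operatorname{ord}\eta_k=2-S_k$.

Every $\eta_k$ has finite order and is therefore nonzero. By (13), the proof of Theorem 1 is complete. ∎

### 4.4 Constraints independent of temperature

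Theorem 1 lets the constraints adapt to the local temperature. If they cannot, the theory usually fails at once.

**Theorem 2.** *Take a kernel in (C) with $\gamma\ne0,-2$, for example hard spheres. As $T$ ranges over any nondegenerate interval, the functions $h_1(\,\cdot\,;n,T)$ span an infinite-dimensional space. Hence no finite set of constraints independent of $T$ reproduces even the first order throughout that interval.*

*Proof.* By Galilean invariance, $\phi_1(v-U)$ solves the first-order problem for a Maxwellian with mean velocity $U$. By Lemma 2 this solution depends smoothly on $U$ in $X_{p+1}$. Therefore $y(r)=h_1((r,0,0);1,1)$ is smooth. It is also odd, and it is asymptotic to a nonzero multiple of $r^p$ as $r\to\infty$.

Suppose the span is finite-dimensional. By (9), so is the span of the dilations $y(e^tr)$ for $t$ in an interval. It contains all their $t$-derivatives, so $y$ satisfies a nontrivial linear equation with constant coefficients in $r\partial_r$.

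For $r>0$, then, $y$ is a finite combination of functions $r^\alpha(\log r)^j$. Smoothness at zero forces it to be a polynomial. Its degree $p\in[2,6)$ is odd, so $\gamma=0$ or $-2$, a contradiction.

For the last claim, choose $N+1$ temperatures at which the functions $h_1$ are independent modulo $\mathcal I$. Then apply the last step of the proof of Lemma 1. ∎

### 4.5 Actual steady states

Let $f^*(x,v)=n^{-1}T^{3/2}f(x,\sqrt T\,v)$ be the distribution scaled by its local density and temperature. Comparing $f^*$ with a fixed $V$ allows constraints of the form $\psi_i(v/\sqrt T)$.

We consider slabs of width at least $a/|J|$, with $a>0$ fixed. This is the regime of a fixed temperature difference and a small Knudsen number.

**Theorem 3.** *For hard spheres and each $N\ge1$ there is $\delta>0$ with the following property. For each $a>0$ there are $R,c_0,J_0>0$ such that every $\delta$-state with $0<|J|<J_0$, in a slab of width at least $a/|J|$, satisfies*

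$$
\operatorname*{ess\,sup}_x\Delta(f(x),V)\ge c_0|J|,\qquad
\operatorname*{ess\,sup}_x\Delta(f^*(x),V)\ge c_0|J|^{N+1} \tag{22}
$$

*for every theory $V$ with $N$ constraints. The suprema may be restricted to the middle half of the slab.*

*Proof.* Apply Proposition 4 with $k=N+1$. Every unit interval in the middle half contains a set of positive measure on which $\|g-\tilde g\|\le C|J|^{k+1}$. Call these points good. At a good point, $(n,T)$ differs from $(\tilde n,\tilde T)$ by $O(J^{k+1})$. Thus $f$ has the form (4) with its own density and temperature.

Proposition 4 also shows that the mean of $T$ changes by $-J/\lambda+O(J^2)$ from one unit interval to the next. Here the local value of $\lambda$ is bounded above and below. So these means sweep an interval of length at least a fixed multiple of $a$. Temperatures at good points approximate every value in it to within $O(J)$. At those points $nT=P_{xx}+O(J)$, where $P_{xx}=\int v_x^2f\,dv$ is independent of $x$.

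Suppose one of the bounds fails along a sequence with $J\to0$, the ratio of $\Delta$ to the stated power of $|J|$ tending to zero. Pass to a subsequence on which $P_{xx}$ converges and all the swept intervals contain the same member of a fixed, sufficiently fine partition of $[1/2,2]$. Choose $N+1$ distinct temperatures in that member, and good points whose temperatures tend to them.

For the second bound, (9) shows that the scaled fluxes at these points are $J/(nT^{3/2})=Jt_i$. The $t_i$ tend to distinct nonzero limits. The proof of Lemma 1 gives $N\ge d(N+1)$, contrary to Theorem 1.

For the first bound, use Theorem 2 to choose the temperatures so that the corresponding functions $h_1$ are independent modulo $\mathcal I$. Take $R$ large enough for these finitely many choices. Let $\psi\in V$ approximate $\log f$ at each good point as in (3). Along a subsequence, the functions $(\psi-\log M)/J\in V$ converge almost everywhere to these $N+1$ independent functions. The last step of Lemma 1 again gives a contradiction. ∎

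With $\psi_j=h_j(\,\cdot\,;1,1)$ for $1\le j\le N$, Proposition 4 shows that the mean of $\Delta(f^*,V)$ over each unit interval in the middle half is $O(|J|^{N+1})$. In this sense the exponent $N+1$ in (22) is attained.

## 5. Discussion and Conclusion

The inconsistency found by Kim and Hayakawa [8] is the first of an infinite sequence. For every kernel considered here, no single constraint reaches second order, and no finite list reaches all orders. For hard spheres, each further order costs exactly one further constraint, however the constraints are chosen. Theorem 3 shows that this failure occurs in the bulk of actual solutions. By §2, replacing the Shannon entropy with another entropy $\int\mathsf s(f)\,dv$ that retains the Maxwellian equilibrium cannot remove it.

Equation (15) suggests a physical reading. A fast molecule in a comparatively cold gas starts a cascade of collisions. Up to normalization, $\Phi$ generates the moments of the time-integrated heat flux of that cascade, and $H$ generates its cumulants. The theory of Ref. [5] has $H_2=0$, so it treats this fluctuating quantity as sharp. More generally, a finite list of constraints can retain only finitely many cumulants.

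The collision term in (10) has the form of Bobylev's Fourier-transformed operator, and the iteration of (15) follows the tree expansions of Wild and McKean [17]. The use of Marcinkiewicz's theorem to forbid truncated cumulant expansions is also classical [16]. The new steps are to identify these cumulants with the growth of the Chapman–Enskog coefficients and to prove that none vanishes for hard spheres.

We have not proved $d(k)=k$ for Maxwell molecules beyond $k=2$, or at the possible exceptional exponents in class (C). Other non-cutoff potentials are not covered, and Theorem 3 is restricted to hard spheres near a Maxwellian. Finally, our bounds concern the distribution function. A closure may still predict selected moments accurately while being subject to them.

## References

1. S. Chapman and T. G. Cowling, *The Mathematical Theory of Non-Uniform Gases*, 3rd ed. (Cambridge, 1970).
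2. Kim H.-D. and H. Hayakawa, J. Phys. Soc. Jpn. **72**, 1904 (2003); arXiv:cond-mat/0202003.
3. E. S. Asmolov, N. K. Makashev and V. I. Nosik, Sov. Phys. Dokl. **24**, 892 (1979); A. Santos, Continuum Mech. Thermodyn. **21**, 361 (2009).
4. D. N. Zubarev, *Nonequilibrium Statistical Thermodynamics* (Consultants Bureau, 1974); M. N. Kogan, *Rarefied Gas Dynamics* (Plenum, 1969).
5. R. Domínguez and D. Jou, Phys. Rev. E **51**, 158 (1995); D. Jou, J. Casas-Vázquez and G. Lebon, *Extended Irreversible Thermodynamics*, 3rd ed. (Springer, 2001).
6. W. Dreyer, J. Phys. A **20**, 6505 (1987); C. D. Levermore, J. Stat. Phys. **83**, 1021 (1996).
7. A. N. Gorban and I. V. Karlin, Physica A **360**, 325 (2006); arXiv:cond-mat/0305599.
8. Kim H.-D. and H. Hayakawa, *Test of Information Theory on the Boltzmann Equation*, arXiv:cond-mat/0203036.
9. Kim H.-D., *Two Dimensional Nonlinear Nonequilibrium Kinetic Theory under Steady Heat Conduction*, arXiv:cond-mat/0501142.
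10. M. Junk, J. Stat. Phys. **93**, 1143 (1998).
11. M. P. Gualdani, S. Mischler and C. Mouhot, Mém. Soc. Math. Fr. **153** (2017).
12. H. Grad, in *Rarefied Gas Dynamics*, Vol. I, edited by J. A. Laurmann (Academic, 1963), p. 26.
13. C. Bardos, R. E. Caflisch and B. Nicolaenko, Comm. Pure Appl. Math. **39**, 323 (1986); F. Golse, B. Perthame and C. Sulem, Arch. Rational Mech. Anal. **103**, 81 (1988).
14. A. Pogan and K. Zumbrun, arXiv:1612.05676. See also T.-P. Liu and S.-H. Yu, Arch. Rational Mech. Anal. **209**, 869 (2013).
15. R. Esposito, J. L. Lebowitz and R. Marra, J. Stat. Phys. **78**, 389 (1995).
16. J. Marcinkiewicz, Math. Z. **44**, 612 (1939); D. W. Robinson, Commun. Math. Phys. **1**, 89 (1965).
17. A. V. Bobylev, Sov. Sci. Rev. C **7**, 111 (1988); E. Wild, Proc. Cambridge Philos. Soc. **47**, 602 (1951); H. P. McKean, Arch. Rational Mech. Anal. **21**, 343 (1966).

**Table I.** Constraints, beyond the conserved quantities, needed to reproduce the normal solution.

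| Molecules | Least number for order $k$ | Finite lists independent of $T$ |
|---|---|---|
| Hard spheres | $k$ | Fail at first order |
| Class (C), all but countably many $\gamma$ for each $b$ | $k$ | Fail at first order |
| Every kernel in (C) | $2$ for $k=2$; unbounded in $k$ | Fail at first order if $\gamma\ne0,-2$ |
| Maxwell molecules without cutoff | $2$ for $k=2$; unbounded in $k$ | Fail at some finite order |
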